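\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Torsion Limits From $B_s$ Mesons and Dilepton Production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A propagating torsion field acts at the TeV scale as a massive axial vector. Its coupling
$\eta_t$ to the top quark may differ from its coupling $\eta_f$ to the other fermions. The
published mass limits for this case come from $t\bar t$ production and lie between 1.2 and
2.7~TeV. Two stronger constraints are derived here. First, electroweak gauge invariance turns
$\eta_t-\eta_f$ into a $b\to s$ coupling with no free parameter, so that $B_s$ data bound the
torsion mass however small $\eta_f$ is. Second, the full torsion line shape is compared with
the end of the ATLAS and CMS dilepton spectra from Runs II and III. For $\eta_t=1$ and
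$\eta_f=0.1,\dots,0.5$, the 95\% CL limits rise from 1.80--2.69~TeV to 6.5--6.9~TeV, which is
also above a narrow-width rescaling of the latest $Z'$ limits. Over fifteen benchmark points
the limits range from 3.3 to 7.2~TeV. At fourteen of them they exceed the largest mass for which
a $t\bar t$ discovery had been projected at the high-luminosity LHC.
\end{abstract}

\maketitle

\section{Introduction}

The LHC experiments have now recorded lepton pairs with invariant masses up to about 5~TeV, and
the spectra still agree with the Standard Model (SM) \cite{atlas26,cms26}. Measurements with $B$
mesons probe similar scales indirectly. Both kinds of data constrain any new vector field that
couples to quarks and leptons.

One such field arises when General Relativity is extended by spacetime torsion \cite{hehl}. In
the effective approach followed here, torsion is a propagating axial vector of mass $M_{TS}$
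\cite{shapiro}. Its fermion couplings are expected to share a common value $\eta_f$, apart from
the top coupling $\eta_t$, whose running is driven by the large top Yukawa coupling \cite{bsv}.

The first collider limits on this model used LEP and Tevatron data \cite{bs}. For universal
couplings between 0.1 and 0.5, ATLAS obtained limits of 1.94--2.91~TeV from dileptons at 7~TeV
\cite{atlas12}. The non-universal case was studied by de Almeida, de Andrade, do Vale and
Nepomuceno \cite{source}, the work closest to the present one. Using $t\bar t$ data at 13~TeV,
they set limits of 1.2--2.7~TeV on the benchmark grid
\begin{equation}
\eta_f=0.1,\ 0.2,\ 0.3,\ 0.4,\ 0.5,\qquad \eta_t=0.1,\ 0.5,\ 1.0 .
\label{grid}
\end{equation}

To our knowledge, the later $t\bar t$ \cite{ttbar} and dilepton
\cite{atlas19,cms21,atlas26,cms26} searches have not been interpreted in this model. The
dilepton searches are nevertheless the standard against which a new limit must be measured. The
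strongest, from CMS, excludes a $Z'_\psi$ below 5.1~TeV and a sequential $Z'_{\rm SSM}$ below
5.9~TeV \cite{cms26}. These results lose force in two regions. For $\eta_t\gg\eta_f$, torsion is
rarely produced and rarely decays to leptons. For large couplings its width reaches 24\% of its
mass, which is too broad for a resonance search. Contact-interaction analyses
\cite{atlasci,tails} do not include the pole.

In this paper both regions are addressed. The first is constrained with $B_s$ mixing and
$B_s\to\mu^+\mu^-$. It is well known that non-universal vector bosons mediate such transitions
\cite{fcnc,dklr}, and that these two observables together reduce the dependence on $|V_{cb}|$
\cite{buras}. Our addition is that the torsion model cannot avoid these transitions and fixes
their size and sign. The second region is constrained by counting events at the end of the
combined ATLAS and CMS spectrum. No events are simulated: all numbers follow from published
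inputs and the formulas given below.

The plan is as follows. Section~\ref{sec:theory} presents the model and the consequence of gauge
invariance. The signals are calculated in Sec.~\ref{sec:signals} and the limits are derived in
Sec.~\ref{sec:limits}. Section~\ref{sec:discovery} compares them with earlier limits and with
the projected LHC reach. Section~\ref{sec:conclusions} concludes.

\section{The Torsion Interactions and Gauge Invariance}
\label{sec:theory}

With $M\equiv M_{TS}$ the pole mass, the torsion Lagrangian is \cite{shapiro,bs}
\begin{equation}
{\cal L}=-\frac14S_{\mu\nu}S^{\mu\nu}+\frac12M^2S_\mu S^\mu+S_\mu J^\mu,\qquad
J^\mu=\sum_i\eta_i\,\bar\psi_i\gamma^\mu\gamma^5\psi_i ,
\label{lag}
\end{equation}
where $S_{\mu\nu}=\partial_\mu S_\nu-\partial_\nu S_\mu$. Right-handed fermions carry torsion
charge $+\eta_i$ and left-handed ones $-\eta_i$. The couplings are defined at the scale $M$. As
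in Ref.~\cite{source}, there is no torsion--Higgs coupling at that scale.

Torsion is a gauge singlet, and the running that separates $\eta_t$ from $\eta_f$ takes place
above the weak scale. The current must therefore respect $SU(2)_L$. Write the quark doublets as
$Q_L=(u_L,\,Vd_L)$, where $u$ and $d$ are mass eigenstates and $V$ is the CKM matrix. The most
general invariant coupling of dimension four is $-S_\mu\bar Q_LX\gamma^\mu Q_L$, with $X$ a
Hermitian flavor matrix. The couplings of $u$, $c$ and $t$ in Eq.~(\ref{lag}) fix all of it:
$X={\rm diag}(\eta_f,\eta_f,\eta_t)$. The left-handed down quarks then couple through
\begin{equation}
(V^\dagger XV)_{ij}=\eta_f\,\delta_{ij}+(\eta_t-\eta_f)\,V_{ti}^*V_{tj}.
\label{down}
\end{equation}

A non-universal top coupling thus implies a tree-level $b\to s$ coupling with the same CKM
factor $\lambda_t=V_{ts}^*V_{tb}$ as the SM loops. The last term of Eq.~(\ref{down}) was omitted
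in Ref.~\cite{source}. Without it, amplitudes with a longitudinal $W$ grow with energy, as in
other models that split the members of a doublet \cite{bell}. We keep this term and leave all
other couplings unchanged.

Each Weyl fermion of charge $\pm\eta$ contributes $\eta^2M/24\pi$ to the width $\Gamma$. Of the
45 Weyl fermions of the SM, the nine in $t_R$ and the third doublet have coupling $\eta_t$.
Neglecting fermion masses,
\begin{equation}
\omega\equiv\frac{\Gamma}{M}=\frac{36\eta_f^2+9\eta_t^2}{24\pi},\qquad
Br(\ell^+\ell^-)=\frac{\eta_f^2}{12\pi\omega}.
\label{width}
\end{equation}

\section{Signal Calculation}
\label{sec:signals}

\subsection{$B_s$ mixing and $B_s\to\mu^+\mu^-$}

Integrating out torsion gives ${\cal L}_{\rm eff}=-J_\mu J^\mu/2M^2$. Top loops matter when
$\eta_t\gg\eta_f$, so we include their leading logarithms. Let $x_Q$, $x_t$ and $x_H$ be the
torsion charges of the third doublet, of $t_R$ and of the Higgs doublet. They evolve according
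to \cite{rge}
\begin{equation}
\frac{dx_Q}{d\ln\mu}=\frac16\,\frac{dx_H}{d\ln\mu}=-\frac{y_t^2}{16\pi^2}\,(x_t-x_Q-x_H).
\end{equation}
At $\mu=M$ one has $x_t=-x_Q=\eta_t$ and $x_H=0$. At the weak scale this gives
\begin{equation}
x_Q=-\eta_t(1-2\epsilon),\qquad x_H=12\epsilon\,\eta_t,\qquad
\epsilon=\int_{m_t}^{M}\frac{y_t^2}{16\pi^2}\,d\ln\mu .
\end{equation}
For $M=3$--7~TeV the mean value of $y_t^2$ is about 0.74 and $\epsilon=0.014$--0.017. We use
$\epsilon=0.015$; the limits change by less than 1\% over this range.

Through $Z$ exchange, the Higgs charge shifts every fermion charge by
$2x_H(T_3-Q\sin^2\theta_W)$, which adds $x_H/2$ to the axial coupling of the muon. The relevant
operators are therefore
\begin{equation}
{\cal L}_{\rm eff}=-\frac{\xi^2\lambda_t^2}{2M^2}(\bar s_L\gamma^\mu b_L)^2
+\frac{\xi\zeta\lambda_t}{M^2}(\bar s_L\gamma^\mu b_L)(\bar\mu\gamma_\mu\gamma^5\mu)+{\rm h.c.},
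\end{equation}
with
\begin{equation}
\xi=0.97\,\eta_t-\eta_f,\qquad \zeta=\eta_f+0.09\,\eta_t .
\end{equation}

The SM generates the same two operators. The coefficient of the first is
$-2\sqrt2\,G_F\lambda_t^2R$ at the scale $m_b$, with $R=(1.310\pm0.010)\times10^{-3}$
\cite{dklr}. QCD running down to $m_b$ multiplies the torsion coefficient by
$[\alpha_s(M)/\alpha_s(m_t)]^{6/21}[\alpha_s(m_t)/\alpha_s(m_b)]^{6/23}\simeq0.74$. The SM
coefficient of the second operator is $G_F\alpha\lambda_tC_{10}/(\sqrt2\pi)$, with
$C_{10}=-4.19$ and $\alpha=1/132$. CKM factors and hadronic matrix elements cancel in the ratios
\begin{equation}
\frac{\Delta M_s}{\Delta M_s^{\rm SM}}=1+\delta_M,\qquad
\frac{Br(B_s\to\mu^+\mu^-)}{Br(B_s\to\mu^+\mu^-)^{\rm SM}}=(1-\delta_\mu)^2,
\end{equation}
where
\begin{equation}
\delta_M=\frac{0.74\,\xi^2}{4\sqrt2\,G_FRM^2},\qquad
\delta_\mu=\frac{\sqrt2\,\pi\,\xi\zeta}{G_F\alpha|C_{10}|M^2}.
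\end{equation}
The numerical coefficients are 8.56 and 12.0~TeV$^2$. We lower both by 5\% as an allowance for
electroweak gauge logarithms and non-logarithmic terms, and use
\begin{equation}
\delta_M=8.1\,\xi^2\left(\frac{\rm TeV}{M}\right)^2,\qquad
\delta_\mu=11.4\,\xi\zeta\left(\frac{\rm TeV}{M}\right)^2 .
\label{deltas}
\end{equation}

Torsion always raises $\Delta M_s$, and for $\xi\zeta>0$ it lowers the decay rate. A change of
$|V_{cb}|$ moves the two observables in the same direction, so it cannot hide both effects.

\subsection{Dilepton production}

A narrow vector resonance has the cross section $c_uw_u(M)+c_dw_d(M)$ in each lepton channel.
Here $w_{u,d}$ are proportional to the parton luminosities, and
$c_q=(g_{qL}^2+g_{qR}^2)\,Br(\ell^+\ell^-)$ contains the chiral quark couplings \cite{cucd}.
For torsion,
\begin{equation}
c_u=c_d=c\equiv\frac{\eta_f^4}{6\pi\omega}.
\label{c}
\end{equation}
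The $Z'_\psi$ also has universal axial couplings, which provides a check. Setting
$\eta_f=\eta_t=0.0943$ gives $\omega=0.0053$, $Br=0.044$ and $c=7.9\times10^{-4}$. These are the
values CMS tabulates for the $Z'_\psi$ \cite{cms26}.

For any width, the squared torsion amplitude gives a partonic cross section proportional to
$\eta_f^4m^2/D$, where $m$ is the dilepton mass and $D=(m^2-M^2)^2+\omega^2M^4$. The
normalization follows from Eq.~(\ref{c}) and from $\int m^3dm/D\to\pi/2\omega$ at small
$\omega$:
\begin{equation}
\frac{d\sigma}{dm}=\frac{\eta_f^4}{3\pi^2}\,W(m)\,\frac{m^3}{D},\qquad W=w_u+w_d .
\label{shape}
\end{equation}
The event selections are symmetric in the lepton charges, so only the even part of the angular
distribution contributes. That part is $1+\cos^2\theta$ for any vector exchange. At a given $m$,
torsion and a $Z'$ thus have the same acceptance for each quark flavor.

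For the same reason, the four helicity cross sections enter the interference with the SM with
equal weights. The photon term then cancels, because torsion is axial. The $Z$ term is
proportional to $T_3^qT_3^\ell\,(m^2-M^2)/D$. Summed over quarks, the interference per unit
$m^2$ is a positive constant times
\begin{equation}
(w_u-w_d)\,\frac{m^2}{m^2-m_Z^2}\;\frac{M^2-m^2}{D}.
\label{interf}
\end{equation}
At these masses the up quarks dominate, and we take $w_u-w_d$ to be positive and decreasing. The
last factor is odd in $m^2-M^2$. Each negative contribution above the pole is then outweighed by
its mirror image below it. The net interference is therefore non-negative in any window
$[m_0,m_1]$ with $m_1^2\le2M^2-m_0^2$, and Eq.~(\ref{shape}) gives a lower bound on the yield
there.

\section{Observed Exclusion Limits}
\label{sec:limits}

\subsection{Limits from $B_s$ mesons}
\label{sec:bs}

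The inputs are listed in Table~\ref{tab:inputs}. The error on $|V_{cb}|$ is enlarged to cover
the difference between the inclusive and exclusive determinations. Both use charged-current
decays, which torsion does not affect at tree level. CKM unitarity gives
$|\lambda_t|=0.982\,|V_{cb}|$.

\begin{table}[h]
\caption{\label{tab:inputs}Inputs of the $B_s$ analysis. $f_{B_s}^2B_1$ is the mixing matrix
element.}
\begin{ruledtabular}
\begin{tabular}{lll}
Quantity & Value & Ref.\\
\colrule
$|V_{cb}|$ & $(41.1\pm1.2)\times10^{-3}$ & \cite{pdg}\\
$\Delta M_s$ & $17.765\pm0.006$ ps$^{-1}$ & \cite{pdg}\\
$Br(B_s\to\mu^+\mu^-)$ & $(3.34\pm0.27)\times10^{-9}$ & \cite{pdg}\\
$f_{B_s}^2B_1(m_b)$ & $0.0452\pm0.0014$ GeV$^2$ & \cite{dklr}\\
$Br(B_s\to\mu^+\mu^-)^{\rm SM}$ & $3.66\times10^{-9}\,(|V_{cb}|/0.0420)^2\,(1\pm0.021)$ & \cite{bbs}\\
\end{tabular}
\end{ruledtabular}
\end{table}

The SM predictions are
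\begin{equation}
\Delta M_s^{\rm SM}=\frac{4\sqrt2}{3}\,G_FR\,m_{B_s}f_{B_s}^2B_1|\lambda_t|^2
=17.30~{\rm ps}^{-1},\qquad Br^{\rm SM}=3.505\times10^{-9}.
\end{equation}
The logarithms of the ratios of measurement to prediction form the vector $d=(0.027,\,-0.048)$.
Its components have separate errors 0.032 and 0.084, and a common error 0.0584 from
$|V_{cb}|^2$. We treat these errors as Gaussian. Torsion predicts
\begin{equation}
s=(a,b)=\left(\ln(1+\delta_M),\ \ln[(1-\delta_\mu)^2]\right).
\end{equation}
The inverse covariance matrix defines a scalar product, with
\begin{equation}
|s|^2=301\,a^2-196\,ab+127\,b^2,\qquad |d|=0.88 .
\end{equation}

The likelihood ratio between torsion and the SM depends on the data only through
$t=s\cdot d/|s|$. This is a unit Gaussian variable, with mean $|s|$ for torsion and mean zero for
the SM. With $\Phi$ the normal distribution function, the $CL_s$ value \cite{cls} is
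\begin{equation}
CL_s=\frac{\Phi(t-|s|)}{\Phi(t)}\le\frac{\Phi(0.88-|s|)}{\Phi(0.88)}.
\label{cls}
\end{equation}
The inequality holds because $t\le|d|$ and because the ratio increases with $t$, since $\Phi$ is
log-concave. A point is thus excluded at 95\% CL if $|s|^2\ge6.9$. Table~\ref{tab:bs} applies
this condition for $\eta_t=1$.

\begin{table}[h]
\caption{\label{tab:bs}Limits at 95\% CL from $B_s$ data for $\eta_t=1$.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$\eta_f$ & 0 & 0.1 & 0.2 & 0.3 & 0.4 & 0.5\\
\colrule
$M^2\delta_M$ [TeV$^2$]   & 7.62 & 6.13 & 4.80 & 3.64 & 2.63 & 1.79\\
$M^2\delta_\mu$ [TeV$^2$] & 1.00 & 1.88 & 2.55 & 2.98 & 3.18 & 3.16\\
Limit on $M$ [TeV]        & 7.1 & 6.9 & 6.7 & 6.5 & 6.2 & 5.9\\
$|s|^2$ at the limit      & 7.27 & 7.16 & 7.17 & 7.13 & 7.36 & 7.23\\
\end{tabular}
\end{ruledtabular}
\end{table}

No window is left open at lower masses. While $\delta_\mu<1$, all three terms of $|s|^2$ are
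positive and grow as $M$ decreases. Once $\delta_\mu\ge1$, the table gives $\delta_M>0.56$, and
minimizing over $b$ gives $|s|^2\ge225\,a^2>40$.

Between neighboring columns $\delta_M$ is monotonic in $\eta_f$ and $\delta_\mu$ is concave, so
each is at least the smaller of its two end values. These smaller values still give
$|s|^2>6.9$ at 5.9~TeV in every interval. Since Eq.~(\ref{deltas}) depends only on $\eta_t/M$
and $\eta_f/M$, it follows for $0.5\le\eta_t\le1$ that
\begin{equation}
M_{TS}>5.9\,\eta_t~{\rm TeV}\qquad\text{for all }\ 0\le\eta_f\le\eta_t/2 .
\label{uniform}
\end{equation}
This bound survives as $\eta_f\to0$, where production from light quarks vanishes. The same
scaling, applied to the column $\eta_f=0.2$, gives 3.3~TeV at $(\eta_f,\eta_t)=(0.1,0.5)$.

Mixing alone gives $a=0.027\pm0.067$, and the one-dimensional $CL_s$ limit is $a<0.150$. Hence
\begin{equation}
M_{TS}>7.0\,|\xi|~{\rm TeV},
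\label{mixonly}
\end{equation}
whatever the lepton couplings are. The coefficient becomes 6.7 with the exclusive value
$|V_{cb}|=(39.8\pm0.6)\times10^{-3}$, and 11 with the inclusive value
$(42.2\pm0.5)\times10^{-3}$ \cite{pdg}. Our choice is close to the weaker of the two.

\subsection{Transfer of the resonance limits}
\label{sec:transfer}

The CMS limit of 5.1~TeV refers to $c_u=c_d=7.90\times10^{-4}$, and that of 5.9~TeV to
$(c_u,c_d)=(2.43,\,3.13)\times10^{-3}$. CMS states that widths up to 12\% have a negligible
effect on this parametrization \cite{cms26}. For $\omega>0.12$, Eq.~(\ref{shape}) exceeds at
every $m$ the spectrum of a resonance with 12\% width and coefficient $0.12\,c/\omega$. Defining
$c_{\rm eff}=c\,\min(1,\,0.12/\omega)$, we have
\begin{equation}
\begin{aligned}
c_{\rm eff}\ge7.90\times10^{-4}&\ \Longrightarrow\ M_{TS}>5.1~{\rm TeV},\\
c_{\rm eff}\ge3.13\times10^{-3}&\ \Longrightarrow\ M_{TS}>5.9~{\rm TeV}.
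\end{aligned}
\label{transfer}
\end{equation}
This only restates the CMS result for torsion. It serves to cover the lower masses in the
analysis that follows.

\subsection{Limits from the end of the dilepton spectrum}
\label{sec:count}

ATLAS has no event above 4.06~TeV in 305~fb$^{-1}$ \cite{atlas26}. In about 420~fb$^{-1}$, CMS
reports a dielectron event at 5.2~TeV \cite{cms26}, which we take to be the heaviest in its
sample. Our test statistic is the largest mass in the combined data. If a model predicts $N$
events above the observed value, its $p$-value is $e^{-N}$. As in gap methods \cite{yellin}, this
is exact even though the threshold is read from the data. A model is excluded at 95\% CL if
$N\ge\ln20=3.0$. Leaving the SM background out of $N$ is conservative.

The normalization of $N$ can be taken from the CMS limit, which is Bayesian with a flat prior
on the signal yield $n$. The likelihood has the form $e^{-n}\prod_i(1+nr_i)$ with $r_i\ge0$.
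The posterior is therefore a mixture of the densities $n^je^{-n}/j!$, each of which puts
probability at least $e^{-n_0}$ above $n_0$. The 95\% upper limit is thus at least 3.0 events,
and a $Z'_{\rm SSM}$ of 5.9~TeV must yield at least that many in CMS. Since $w_d\le w_u$, its
cross section is at most $c_SW(5.9~{\rm TeV})$, with $c_S=(c_u+c_d)/2=2.78\times10^{-3}$. The
integrated luminosity, the efficiency, the QCD correction and the overall size of $W$ all cancel
against this reference. Three estimates are still needed.

\begin{itemize}
\item \emph{Mass dependence.} The yield of a heavy $Z'$ falls almost exponentially with its mass
\cite{leike}, so we write $W(m)/W(5.9~{\rm TeV})=E(m)=e^{-k(m-5.9\,{\rm TeV})}$. At equal mass,
the $Z'_{\rm SSM}$ and $Z'_\psi$ rates differ by a factor 3.1--3.5. Their limits are 0.6~TeV
apart in both Run II searches \cite{atlas19,cms21}, which gives $k=1.9$--2.1~TeV$^{-1}$. The
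latest CMS pair gives 2.0--2.1~TeV$^{-1}$, if the limit at 5.1~TeV is set to 4.7 events because
of the nearby event. We use $k=2.0$~TeV$^{-1}$ below 5.9~TeV. Above it we use the steeper value
2.4~TeV$^{-1}$, in line with the form $e^{-32m/\sqrt s}$ of Ref.~\cite{leike}.

\item \emph{ATLAS exposure.} With 13.6~TeV data weighted by 1.5 \cite{cms26}, ATLAS has 0.69 of
the CMS luminosity. Its Run II electron and muon channel efficiencies add up to 1.12 at 6~TeV
\cite{atlas19}, against at most 1.72 for CMS \cite{cms21}. The ratio of exposures is then about
0.45, and we use 0.35. As a check, the ATLAS $Z'_{\rm SSM}$ limit is 5.5~TeV, or about 5.4~TeV
with pseudo-experiments \cite{atlas26}. This corresponds to a ratio $e^{-2.0\times0.5}=0.37$.

\item \emph{Migration.} Only true masses above $m_0=5.3$~TeV are counted. The yield is reduced
by 10\% for events reconstructed below threshold, and upward migration is ignored.
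\end{itemize}

We stop the integral at $m_1=\min(7.5~{\rm TeV},\sqrt{2M^2-m_0^2})$, so that the interference
(\ref{interf}) may be dropped. With $1.35\times0.9\simeq1.2$, Eq.~(\ref{shape}) gives
\begin{equation}
N=\frac{3.0\times1.2}{3\pi^2c_S}\,\eta_f^4\,I=43.7\,\eta_f^4\,I,\qquad
I=\int_{m_0}^{m_1}\frac{m^3E(m)\,dm}{(m^2-M^2)^2+\omega^2M^4}.
\label{count}
\end{equation}

The integral is evaluated by the midpoint rule in steps of 0.2~TeV. At
$m=5.4,\,5.6,\dots,7.4$~TeV the numerator, in TeV$^3$, is
\[
428,\ 320,\ 238,\ 170,\ 116,\ 79.0,\ 53.6,\ 36.3,\ 24.5,\ 16.5,\ 11.1 .
\]
For example, $\eta_f=\eta_t=0.5$ and $M=7.1$~TeV give $\omega^2M^4=56.6$~TeV$^4$ and
\begin{align*}
I=0.2\,(&0.842+0.763+0.705+0.643+0.580+0.541\\
&+0.518+0.490+0.418+0.281+0.147)=1.19,
\end{align*}
so that $N=3.24$.

The results are given in Table~\ref{tab:count}. In every row $N$ grows as $M$ is lowered from
the limit to 5.9~TeV, and the second condition in Eq.~(\ref{transfer}) excludes the masses
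below. Near the limits $d\ln N/dM$ lies between about $-1.2$ and $-2.4$~TeV$^{-1}$. A 30\% error
in the three estimates would therefore move the limits by up to 0.3~TeV.

\begin{table}[h]
\caption{\label{tab:count}Limits at 95\% CL from Eq.~(\ref{count}), with $I$ and $N$ evaluated
at the limit. The first row uses the narrow-width value $I=\pi E(M)/2\omega$. The last column is
the rescaled CMS limit defined in Eq.~(\ref{nw}).}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$\eta_t$ & $\eta_f$ & $\omega$ & $10^3c$ & Limit [TeV] & $I$ & $N$ & $M_{\rm NW}$ [TeV]\\
\colrule
0.1 & 0.2 & 0.020 & 4.18 & 6.1 & 47.9 & 3.35 & 6.07\\
0.1 & 0.3 & 0.044 & 9.73 & 6.5 & 9.37 & 3.32 & 6.42\\
0.1 & 0.4 & 0.078 & 17.5 & 6.9 & 2.72 & 3.04 & 6.67\\
0.1 & 0.5 & 0.121 & 27.5 & 7.2 & 1.18 & 3.23 & 6.85\\
0.5 & 0.3 & 0.073 & 5.90 & 6.3 & 8.73 & 3.09 & 6.21\\
0.5 & 0.4 & 0.106 & 12.8 & 6.7 & 2.98 & 3.33 & 6.54\\
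0.5 & 0.5 & 0.149 & 22.2 & 7.1 & 1.19 & 3.24 & 6.77\\
1.0 & 0.4 & 0.196 & 6.94 & 6.3 & 2.82 & 3.16 & 6.28\\
1.0 & 0.5 & 0.239 & 13.9 & 6.8 & 1.16 & 3.17 & 6.57\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Final limits}

At $(\eta_f,\eta_t)=(0.4,1.0)$ the $B_s$ and dilepton tests have almost the same reach. They are
independent, so we combine them by Fisher's method. For $M=6.5$~TeV, Eq.~(\ref{count}) gives
$N=2.43$ and $p_1=0.088$. At the same mass $|s|^2=6.07$, and Eq.~(\ref{cls}) gives
$p_2\le0.070$. The combined value is $p_1p_2[1-\ln(p_1p_2)]\le0.038$, so this mass is excluded.
At every other point we quote the test with the larger reach. Table~\ref{tab:final} collects
the limits.

\begin{table}[h]
\caption{\label{tab:final}Observed 95\% CL lower limits on $M_{TS}$ in TeV. The superscripts
denote $B_s$ data (B), the dilepton count (D) and the transfer of the CMS limit (R). The limits
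of Ref.~\cite{source} are in parentheses.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\eta_f$ & 0.1 & 0.2 & 0.3 & 0.4 & 0.5\\
\colrule
$\eta_t=0.1$ & $5.1^{\rm R}$ (1.2) & $6.1^{\rm D}$ (1.2) & $6.5^{\rm D}$ (1.2) & $6.9^{\rm D}$ (1.2) & $7.2^{\rm D}$ (1.2)\\
$\eta_t=0.5$ & $3.3^{\rm B}$ (1.72) & $5.1^{\rm R}$ (1.96) & $6.3^{\rm D}$ (2.05) & $6.7^{\rm D}$ (2.15) & $7.1^{\rm D}$ (2.22)\\
$\eta_t=1.0$ & $6.9^{\rm B}$ (1.80) & $6.7^{\rm B}$ (2.16) & $6.5^{\rm B}$ (2.40) & $6.5^{\rm B+D}$ (2.51) & $6.8^{\rm D}$ (2.69)\\
\end{tabular}
\end{ruledtabular}
\end{table}

The entries marked B rely on Eq.~(\ref{down}). They would not apply to a different model in
which $X$ is diagonal for the down quarks and torsion changes flavor among the up quarks.

The dilepton limits hardly depend on this issue. With exactly the couplings of
Ref.~\cite{source}, the two-body width is $\omega=(39\eta_f^2+6\eta_t^2)/24\pi$. For
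$\eta_t\ge\eta_f$ this is no larger than Eq.~(\ref{width}), so those D and R entries remain
valid. For $\eta_t<\eta_f$ it is at most about 8\% larger. In that version
Eq.~(\ref{transfer}) also gives 5.1~TeV at $(0.2,1.0)$ and 5.9~TeV at $(0.3,1.0)$.

\section{Comparison With Earlier Limits and Discovery Potential}
\label{sec:discovery}

The limits in Table~\ref{tab:final} are 1.9 to 6 times those of Ref.~\cite{source}. A stricter
comparison is with the strongest $Z'$ search, rescaled to torsion in the narrow-width
approximation. With the same function $E(m)$, the rescaled limit is
\begin{equation}
M_{\rm NW}=5.9~{\rm TeV}+\frac1k\ln\frac{c}{c_S}.
\label{nw}
\end{equation}
When $c$ is below the $Z'_\psi$ value, we rescale from 5.1~TeV and $7.90\times10^{-4}$ instead.
This is only an estimate, and it extends the CMS result to widths for which it was not derived.

Table~\ref{tab:compare} shows the comparison for $\eta_t=1$. The new limits are higher at all
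five points, by about 3~TeV at $\eta_f=0.1$ and 1.7~TeV at $\eta_f=0.2$. The gain from the
dilepton count is more modest. It reaches 0.35~TeV at $\eta_f=0.5$ and is negligible for the
narrowest states of Table~\ref{tab:count}.

\begin{table}[h]
\caption{\label{tab:compare}Lower limits on $M_{TS}$ in TeV for $\eta_t=1.0$.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\eta_f$ & \shortstack{$t\bar t$ observed \cite{source}\\3.2 fb$^{-1}$} &
\shortstack{$t\bar t$ projected \cite{source}\\300 fb$^{-1}$} &
\shortstack{CMS $Z'$ limit \cite{cms26}\\rescaled (estimate)} & This work\\
\colrule
0.1 & 1.80 & 2.24 & 3.6 & 6.9\\
0.2 & 2.16 & 2.86 & 5.0 & 6.7\\
0.3 & 2.40 & 3.16 & 5.9 & 6.5\\
0.4 & 2.51 & 3.27 & 6.3 & 6.5\\
0.5 & 2.69 & 3.45 & 6.6 & 6.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

At three narrow points, $(\eta_f,\eta_t)=(0.1,0.1)$, $(0.1,0.5)$ and $(0.2,0.5)$, we improve the
published torsion limits but do not go beyond the CMS search. Its full cross-section curve should
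give stronger limits there than those quoted. We also make no claim to improve the
contact-interaction fits \cite{atlasci,tails} for masses far above the LHC range.

The discovery reach of the $t\bar t$ channel with 3000~fb$^{-1}$ was estimated in
Ref.~\cite{source} as at most 4.0~TeV, and as 1.7~TeV for $\eta_t=0.1$. Fourteen of the fifteen
points of Eq.~(\ref{grid}) are now excluded up to 5.1~TeV or more, so that entire range is closed
for them.

Further progress at large $\eta_t$ needs no new collider data. Suppose that the error on
$\Delta M_s^{\rm SM}$ falls to 0.5~ps$^{-1}$, as envisaged in Ref.~\cite{dklr}, and that the
prediction agrees with the measurement. The limit then becomes $a<1.96\times0.028$, and the
coefficient in Eq.~(\ref{mixonly}) rises from 7.0 to about 12~TeV.

\section{Conclusions}
\label{sec:conclusions}

New limits on propagating torsion have been obtained from $B_s$ observables and from the LHC
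dilepton data of Runs II and III. Gauge invariance ties a non-universal top coupling to a
definite $b\to s$ transition. This gives $M_{TS}>5.9\,\eta_t$~TeV for $0\le\eta_f\le\eta_t/2$
and $0.5\le\eta_t\le1$, with no dependence on parton distributions or detector response. The end
of the dilepton spectrum excludes masses up to 7.2~TeV and covers widths beyond those of the
resonance searches. That second result is an analytic recast resting on the estimates of
Sec.~\ref{sec:count}, which the collaborations could replace with their full likelihoods.

For $\eta_t=1$, all five benchmark points are excluded at 95\% CL up to at least 6.5~TeV, compared
with 1.80--2.69~TeV from $t\bar t$ production. When $\eta_f$ is small, the best probe of a large
torsion--top coupling is at present the $B_s$ meson.

\end{document}
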